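\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bbC{{\mathbb C}}
\def\bbR{{\mathbb R}}
\def\bbE{{\mathbb E}}
\def\bfG{{\bf G}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cZ{{\mathcal Z}}
\def\gS{{\mathfrak S}}
\def\sfn{{\sf n}}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\QED{\ \ $\boxtimes$\par\bigskip}

\begin{document}

\title[The law of blinking eigenvalues]{The law of blinking eigenvalues of the
Robin Laplacian in blunted singular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

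\begin{abstract}
We study the Robin Laplacian with an attractive coefficient $a>0$ in Lipschitz
domains $\Omega^\eps$ obtained by cutting off the singularities of a bounded
domain $\Omega$. In the plane the singularities are arbitrary, provided the
boundary has finite length and the cuts are short. In higher dimensions we cover
peaks, and also cuspidal edges and contact points in $\bbR^3$. For almost every
$a$, the problem in $\Omega$ has a radiation condition which defines a
dissipative operator with discrete spectrum. We prove that the eigenvalues in
$\Omega^\eps$, averaged over any fixed set of values of $a$, have a limit
distribution which does not depend on the cuts: it is the sum of the Cauchy
distributions attached to the eigenvalues of this dissipative operator. All
limit operators are self-adjoint extensions of one symmetric operator, whose
deficiency indices equal the multiplicity of the absolutely continuous Steklov
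spectrum of $\Omega$ at the point $a$. The blunted problems converge, in measure
with respect to $a$, exactly where this multiplicity vanishes. It is infinite
above a threshold for a quadratic cuspidal edge, and it vanishes identically for
certain asymptotically quadratic peaks.
\end{abstract}
\maketitle

\section{Introduction.}
\label{sec1}
\subsection{Statement of the problems.}
\label{sec1.1}

Let $\Omega\subset\bbR^n$, $n\ge2$, be a bounded domain and let
$\Sigma\subset\partial\Omega$ be a closed set of singular points. We assume that
$\Omega$ is Lipschitz near every point of $\Gamma=\partial\Omega\setminus\Sigma$
and that the area $|\Gamma|$ is finite. A {\it blunting} of $\Omega$ is a family,
or a sequence, of open sets $\Omega^\eps\subset\Omega$ with Lipschitz boundaries
$\Gamma^\eps$ such that
\begin{equation}
\sup_{x\in\Omega\setminus\Omega^\eps}{\rm dist}\,(x,\Sigma)\to0,\qquad
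|\Gamma^\eps\setminus\Gamma|\to0\qquad\mbox{as }\eps\to+0.
\label{blunt}
\end{equation}
No bound is imposed on the Lipschitz constants. The Robin problem
\begin{equation}
-\Delta u^\eps=\lambda^\eps u^\eps\ \mbox{ in }\Omega^\eps,\qquad
\partial_\nu u^\eps=au^\eps\ \mbox{ on }\Gamma^\eps,
\label{robin}
\end{equation}
where $a>0$ and $\nu$ is the outward normal, defines a self-adjoint operator
$A_a^\eps$ with the eigenvalues
$\lambda_1^\eps(a)\le\lambda_2^\eps(a)\le\ldots\to+\infty$. If $\Omega$ has sharp
cusps, the quadratic form of the limit problem
\begin{equation}
-\Delta u=\lambda u\ \mbox{ in }\Omega,\qquad \partial_\nu u=au\ \mbox{ on }\Gamma
\label{limit}
\end{equation}
is not bounded from below, and the spectrum of \eqref{robin} need not converge.
We ask when this happens, which law the eigenvalues then obey, and which
formulation of \eqref{limit} governs this law.

The answers involve the Steklov problem
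\begin{equation}
\Delta u=0\ \mbox{ in }\Omega,\qquad \partial_\nu u=au\ \mbox{ on }\Gamma,
\label{steklov}
\end{equation}
in which $a$ is the spectral parameter. It is self-adjoint whatever the
singularities are, see Section \ref{sec2.1}. We denote by
$m(a)\in\{0,1,\ldots,\infty\}$ the multiplicity function of its absolutely
continuous spectrum.

\subsection{State of the art.}
\label{sec1.2}

The best understood singularity is the quadratic peak
$\{(y,z):z^{-2}y\in\omega\}$ with a cross-section $\omega\subset\bbR^{n-1}$.
Nazarov and Taskinen found that its essential Steklov spectrum is the ray
$[a_\dagger,+\infty)$, where
\begin{equation}
a_\dagger=(n-3/2)^2\,|\omega|/|\partial\omega|,
\label{thr}
\end{equation}
see \cite{NT08}, and that for $a\ge a_\dagger$ the spectrum of \eqref{limit} is
the whole complex plane \cite{NT13}. Our starting point is the paper \cite{NPT}
of Nazarov, Popoff and Taskinen, where this peak is cut at $z=\eps$. They
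describe the circle of self-adjoint realizations of \eqref{limit} and construct
eigenvalues of \eqref{robin} near those of a realization which, for
$a>a_\dagger$, turns around the circle periodically in $\ln\eps$. This produces
``stable'' eigenvalues, eigenvalues which ``plummet'' to $-\infty$, and the
``blinking'' of every real number, which enters and leaves the spectrum
infinitely often.

Similar effects are known for the Steklov problem \cite{NT20}, for a Robin
coefficient singular at one point \cite{NP}, for rounded plasmonic corners
\cite{CCN} and for blunted elastic peaks \cite{Na1}. With several propagating
waves, the eigenvalues may wander chaotically \cite{Na2}. All these papers
rest on explicit power-law waves at an isolated singular point. Radiation
conditions at a rotational cuspidal edge were constructed for water waves in
\cite{NT11}. For peaks of order less than two the Robin form is semi-bounded,
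and we refer to \cite{KP,PSV} for its eigenvalues.

For general domains, the Steklov operator was studied in \cite{AE}, and the
stability of the Robin problem under domain perturbations was proved in
\cite{DD} for the repulsive sign $a<0$. The loss of semi-boundedness for $a>0$ is
discussed in \cite{Da}. Schatten class estimates for differences of Robin
resolvents are available under regularity assumptions on the boundary, see
\cite{BLLLP,Ro}. We know of no earlier description of the limit behavior of
\eqref{robin} in the non-semi-bounded case for a general domain, or even for a
cuspidal edge.

\subsection{Outline of the paper.}
\label{sec1.3}

We use no asymptotic expansions near $\Sigma$. Instead, we exploit the
analyticity of the problem in $a$ and describe the limit after averaging over
an arbitrary fixed set of values of $a$. Assume that $n=2$, with no further
hypothesis, or that the covering condition (C) of Section \ref{sec2.2} holds.
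This condition is satisfied by peaks of order at least two in any dimension, and
by cuspidal edges and contact points in $\bbR^3$.

For almost every $a$, the passage $a+i\delta\to a$, $\delta\to+0$, defines a
realization $A_a^+$ of \eqref{limit}, which we call the radiation operator. It
has a compact inverse $G_a^+$ and eigenvalues $\zeta_j(a)$ with
$\Im\zeta_j(a)\le0$. Its symmetric part $A_a^\circ$ has the deficiency indices
$(m(a),m(a))$ (Theorem \ref{Trad}). Introduce the Cauchy distributions
\[
d\varpi_\zeta(\lambda)=\frac1\pi\,\frac{|\Im\zeta|\,d\lambda}{|\lambda-\zeta|^2}
\quad(\zeta\notin\bbR),\qquad \varpi_\zeta=\delta_\zeta\quad(\zeta\in\bbR).
\]
Our main result, Theorem \ref{Tmain}, is that for every blunting
\begin{equation}
\lim_{\eps\to+0}\int\phi(a)\sum_j\psi\big(\lambda_j^\eps(a)\big)\,da
=\int\phi(a)\sum_j\int_\bbR\psi\,d\varpi_{\zeta_j(a)}\,da .
\label{main}
\end{equation}
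Here $\psi\in C_c(\bbR)$, and $\phi$ is any bounded measurable function on
$(0,\infty)$ with bounded support. The formula counts all eigenvalues in a
bounded interval. The real $\zeta_j(a)$ account for the stable eigenvalues, and
the non-real ones give the frequency of blinking.

Theorem \ref{Tlaw} describes the operators themselves. The inverses of $A_a^\eps$
converge in norm, in measure with respect to $a$, exactly on the set where
$m(a)=0$. Where $m(a)=1$, they converge in law to
\begin{equation}
\Re G_a^++\xi\,\Im G_a^+ ,
\label{law}
\end{equation}
with a standard Cauchy variable $\xi$. For any $m(a)$, every limit law is
carried by inverses of self-adjoint extensions of $A_a^\circ$ with discrete
spectra. Weaker statements about solutions hold in all dimensions without
condition (C) (Theorem \ref{Tgen}).

In Section \ref{sec5} we compute $m(a)$. For a quadratic cuspidal edge of
variable opening it is infinite above a threshold, and nevertheless the limit
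\eqref{main} is finite. For a peak it is determined by a Schr\"odinger operator
on a half-line. This yields a peak with a $C^2$ profile $z^2(1+o(1))$ in which
the eigenvalues plummet for all $a>a_\dagger$, but the spectrum converges in
measure. Thus, persistent blinking is caused by the absolutely continuous
Steklov spectrum, and the loss of semi-boundedness does not suffice for it.
Section \ref{sec6} explains why neither the averaging nor some condition for
$n\ge3$ can be omitted.

The analytic basis is a Hilbert--Schmidt estimate which is uniform in the
blunting (Theorem \ref{THS}). Several other ingredients are borrowed. The
appearance of the Cauchy law for real boundary values of scalar Herglotz
functions is due to Breimesser and Pearson \cite{BP} and to Aizenman and Warzel
\cite{AW}, whose argument with characteristic functions we use; see also
\cite{MPS} for scattering matrices. Recovering resonances from averaged spectra
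of truncated problems is the idea of the stabilization method in quantum
chemistry \cite{MRT}. Section \ref{sec3.1} belongs to the trace class scattering
theory \cite{BE,Nab,Ya}, and Section \ref{sec5.2} is a counterpart of the
reduction of Neumann horns by Davies and Simon \cite{DS}.

\section{Estimates which are uniform in the blunting.}
\label{sec2}
\subsection{Operator formulation of the problems.}
\label{sec2.1}

We put $\Omega^0=\Omega$, $\Gamma^0=\Gamma$ and usually omit the index $\eps=0$.
The scalar product in $L^2(\Xi)$ is $(\cdot,\cdot)_\Xi$, and $\cH=L^2(\Omega)$.
The norm of the Schatten class $\gS_p$ is $\|\cdot\|_p$, and $1_E$ is the
indicator of a set $E$. Constants $c$ do not depend on small $\eps$. By
\eqref{blunt}, if $\Gamma'\subset\Gamma$ is compact, then $\Omega^\eps$ coincides
with $\Omega$ near $\Gamma'$ for small $\eps$, and
\begin{equation}
\limsup_{\eps\to+0}|\Gamma^\eps\setminus\Gamma'|\le|\Gamma\setminus\Gamma'| .
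\label{small}
\end{equation}
The right-hand side can be made arbitrarily small.

Let $V^\eps$, $\eps\ge0$, consist of the functions in $H^1(\Omega^\eps)$ with
traces in $L^2(\Gamma^\eps)$, with the scalar product
\[
\langle u,v\rangle=(\nabla u,\nabla v)_{\Omega^\eps}+(u,v)_{\Gamma^\eps}.
\]
For $\eps>0$ we have Maz'ya's inequality \cite{Ma}
\begin{equation}
\|v;L^{n/(n-1)}(\Omega^\eps)\|\le c_n\big(\|\nabla v;L^1(\Omega^\eps)\|
+\|v;L^1(\Gamma^\eps)\|\big),
\label{maz1}
\end{equation}
where $c_n$ depends only on $n$. Taking $v=|u|^2$ and using H\"older's inequality
gives
\begin{equation}
\|u;L^{2n/(n-1)}(\Omega^\eps)\|\le c\|u;V^\eps\|.
\label{maz2}
\end{equation}
Bounded functions are dense in $V$, by truncation, and for them \eqref{small}
implies $\|u;V^\eps\|\to\|u;V\|$. Hence \eqref{maz2} also holds for $\eps=0$, and
$V$ is a Hilbert space. We will often use the identity
\begin{equation}
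\|\chi v;V^\eps\|^2=\Re\langle v,\chi^2v\rangle+\|v\nabla\chi;L^2(\Omega^\eps)\|^2,
\label{ims}
\end{equation}
valid for real Lipschitz functions $\chi$.

Let $J_\eps:V^\eps\to\cH$ be the extension by zero,
$\gamma_\eps:V^\eps\to L^2(\Gamma^\eps)$ the trace operator, and
$T_\eps=\gamma_\eps^*\gamma_\eps$. Thus
\[
\langle T_\eps u,v\rangle=(u,v)_{\Gamma^\eps},\qquad 0\le T_\eps\le1.
\]
Throughout the paper $b=1+a$. The weak form of \eqref{steklov} is $Tu=b^{-1}u$.
The Steklov spectrum and its components are defined through $T$ by this relation;
in particular, $m(a)$ is the multiplicity of the absolutely continuous part of
$T$ at $1/b$. The Robin form is $\langle(1-bT_\eps)u,v\rangle$, and we set
\begin{equation}
G_a^\eps=J_\eps(1-bT_\eps)^{-1}J_\eps^* :\cH\to\cH .
\label{G}
\end{equation}
This operator is holomorphic in $a\in\bbC\setminus\bbR$, and $\Im G_a^\eps\ge0$
in the upper half-plane $\bbC_+$. If $\eps>0$, then $T_\eps$ is compact, so that
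\eqref{G} extends to all real $a$ outside a discrete set. There it is
the operator $(A_a^\eps)^{-1}$ extended by zero, and its non-zero eigenvalues are
$1/\lambda_j^\eps(a)$.

\begin{lemma}
\label{Lconv}
The operator $J$ is compact. For every $\varphi\in C[0,1]$,
\[
\|J_\eps\varphi(T_\eps)J_\eps^*-J\varphi(T)J^*\|\to0\quad\mbox{as }\eps\to+0.
\]
In particular, $\|G_a^\eps-G_a\|\to0$ for non-real $a$.
\end{lemma}

Proof. Consider a sequence $\eps\to0$. For $u^\eps\in V^\eps$ and $u\in V$, write
$u^\eps\rightsquigarrow u$ if the norms $\|u^\eps;V^\eps\|$ are bounded and
$J_\eps u^\eps\to Ju$ in $\cH$. Every sequence with bounded norms has such a
subsequence. Indeed, the local Rellich theorem and \eqref{maz2} give convergence
in $\cH$. The gradients, extended by zero, then converge weakly, and the traces
converge in $L^2(\Gamma')$ for compact $\Gamma'\subset\Gamma$. So the limit
belongs to $V$. The same argument proves the compactness of $J$. In view of
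\eqref{small}, the relation $u^\eps\rightsquigarrow u$ implies
\[
(\nabla u^\eps,\nabla v)_{\Omega^\eps}\to(\nabla u,\nabla v)_\Omega,\qquad
(u^\eps,v)_{\Gamma^\eps}\to(u,v)_\Gamma
\]
for all bounded $v\in V$. Passing to the limit in the identities which define
$J_\eps^*$ and $T_\eps$, we obtain two facts. If $f^\eps\to f$ weakly in $\cH$,
then $J_\eps^*f^\eps\rightsquigarrow J^*f$. If $u^\eps\rightsquigarrow u$, then
$T_\eps u^\eps\rightsquigarrow Tu$. Consequently
$(J_\eps T_\eps^jJ_\eps^*-JT^jJ^*)f^\eps\to0$ for every weakly convergent
sequence $f^\eps$. This proves the claim for polynomials, and the Weierstrass
theorem gives the rest.\QED

\subsection{A local estimate.}
\label{sec2.2}

We fix $k=2n$ and put
\[
Z_\eps=J_\eps T_\eps^k:V^\eps\to\cH .
\]
For a ball $B$ of radius $r$, let $2B$ be the concentric ball of radius $2r$, and
define
\[
Y_B:V^\eps\to L^2(\Gamma^\eps\cap2B)\oplus L^2(\Omega^\eps\cap2B),\qquad
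Y_Bv=(v,r^{-1}v).
\]

\begin{lemma}
\label{Lloc}
If $\|Y_B\|_k\le K$, then $\|1_BZ_\eps\|_1\le c\,r$, where $c$ depends only on
$n$ and $K$.
\end{lemma}

Proof. Take cut-off functions $\chi_0,\ldots,\chi_k\in C_c^\infty(2B)$ such that
$0\le\chi_i\le1$, $|\nabla\chi_i|\le c/r$, $\chi_{i-1}=1$ on the support of
$\chi_i$, and $\chi_k=1$ on $B$. Multiplication by $\chi_0$ has norm at most
$1+cK$ in $V^\eps$. For $v=T_\eps u$, formula \eqref{ims} gives
\begin{align*}
\|\chi_iv;V^\eps\|^2&=\Re(\chi_iu,\chi_iv)_{\Gamma^\eps}
+\|v\nabla\chi_i;L^2(\Omega^\eps)\|^2\\
&\le c\big(\|Y_B\chi_{i-1}u\|^2+\|Y_B\chi_{i-1}T_\eps u\|^2\big).
\end{align*}
Replace $u$ by $T_\eps^{i-1}u$. H\"older's inequality for Schatten norms yields
\[
\|\chi_iT_\eps^i\|_{k/i}\le c\|Y_B\chi_{i-1}T_\eps^{i-1}\|_{k/i}
\le cK\|\chi_{i-1}T_\eps^{i-1}\|_{k/(i-1)},
\]
where $k/0=\infty$. By induction,
\begin{equation}
\|\chi_kT_\eps^k\|_1\le c .
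\label{loc}
\end{equation}
It remains to note that $\|1_BJ_\eps v\|\le rK\|\chi_kv;V^\eps\|$.\QED

For a bounded Lipschitz domain $U\subset\bbR^n$, the singular values of the
embedding $H^1(U)\to L^2(U)$ and of the trace $H^1(U)\to L^2(\partial U)$ are
$O(j^{-1/n})$ and $O(j^{-1/(2n-2)})$. Both operators therefore belong to $\gS_k$.
Hence Lemma \ref{Lloc} applies, uniformly in small $\eps$, to any fixed ball with
$\overline{2B}\cap\Sigma=\emptyset$.

To treat balls near $\Sigma$, fix a number $M$ and a finite list of bounded
Lipschitz domains $\omega\subset\bbR^{n-d}$, $1\le d<n$. For $r\in(0,1]$, we call
$Q\subset\Omega^\eps$ an {\it $r$-cell} if it is the image of a cylinder
$(0,r)^d\times r^2\omega$ under an $M$-bi-Lipschitz map which takes the lateral
surface $(0,r)^d\times r^2\partial\omega$ into $\Gamma^\eps$. Our geometric
condition reads as follows.

\medskip
\noindent{\bf (C)} {\it The part of $\Omega$ in a neighborhood of $\Sigma$ is
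covered by balls $B_j$ of radii $r_j\le1$ with $\sum_jr_j^2<\infty$. For all $j$
and $\eps$, the set $\Omega^\eps\cap2B_j$ is covered by the closures of at most
$M$ $r_j$-cells.}
\medskip

The condition is verified for cusps in Section \ref{sec5.1}.

\begin{lemma}
\label{Lcell}
Under condition {\rm(C)}, $\|Y_{B_j}\|_k\le c$ uniformly in $j$ and $\eps$.
\end{lemma}

Proof. Let $Q$ be an $r$-cell and $\varkappa=r^{d+2(n-d)-2}$. Denote by $\hat v$
the pull-back of $v\in V^\eps$ to $\hat Q=(0,1)^d\times\omega$. Rescaling gives
\begin{align*}
\varkappa\big(\|\nabla\hat v;L^2(\hat Q)\|^2
+\|\hat v;L^2((0,1)^d\times\partial\omega)\|^2\big)&\le c\|v;V^\eps\|^2,\\
\|v;L^2(\partial Q)\|^2+r^{-2}\|v;L^2(Q)\|^2&\le
c\varkappa\big(\|\hat v;L^2(\partial\hat Q)\|^2+\|\hat v;L^2(\hat Q)\|^2\big).
\end{align*}
The first bracket is equivalent to $\|\hat v;H^1(\hat Q)\|^2$. Thus the map
$v\mapsto(v|_{\partial Q},r^{-1}v|_Q)$ factors, with uniformly bounded factors,
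through the fixed operator $H^1(\hat Q)\to L^2(\partial\hat Q)\oplus L^2(\hat Q)$
of class $\gS_k$. Finally, $\Gamma^\eps\cap2B_j$ lies in the union of the
boundaries of the covering cells.\QED

\subsection{Theorem on Hilbert--Schmidt norms.}
\label{sec2.3}

Let $P_N$ be the orthogonal projection onto the first $N$ vectors of a fixed
orthonormal basis of $\cH$, and let $P_N^\perp=1-P_N$.

\begin{theorem}
\label{THS}
Assume that $n=2$ or that {\rm(C)} holds. Then $Z\in\gS_2$,
$\limsup_{\eps\to+0}\|Z_\eps\|_2<\infty$, and
\begin{equation}
\delta_N:=\limsup_{\eps\to+0}\|P_N^\perp Z_\eps\|_2\to0\quad\mbox{as }N\to\infty.
\label{tail}
\end{equation}
\end{theorem}

Proof. $1^\circ$. It suffices to find, for each $\delta>0$, a measurable partition
$\Omega=E\cup F$ such that
\begin{equation}
\limsup_{\eps\to+0}\|1_EZ_\eps\|_2\le\delta,\qquad
\limsup_{\eps\to+0}\|1_FZ_\eps\|_1<\infty .
\label{split}
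\end{equation}
Indeed, we have
$\|P_N^\perp1_FZ_\eps\|_2^2\le\|1_FZ_\eps\|_1\|P_N^\perp1_FJ_\eps\|$. By Lemma
\ref{Lconv}, the last factor tends to $\|P_N^\perp1_FJ\|$ as $\eps\to0$, and this
number tends to zero as $N\to\infty$ because $J$ is compact. This gives
\eqref{tail}. Since $Z_\eps Z_\eps^*\to ZZ^*$, Fatou's lemma gives $Z\in\gS_2$.

$2^\circ$. Assume (C), and let $U$ be the neighborhood of $\Sigma$ mentioned there.
Put $E=(\Omega\cap U)\setminus\bigcup_{j\le j_0}B_j$. By Lemmas \ref{Lloc} and
\ref{Lcell},
\[
\|1_EZ_\eps\|_2^2\le\sum_{j>j_0}\|1_{B_j}Z_\eps\|_2^2\le c\sum_{j>j_0}r_j^2 .
\]
The set $F$ is covered by finitely many balls to which Lemma \ref{Lloc} applies.
So \eqref{split} holds for large $j_0$.

$3^\circ$. Let $n=2$. We will choose $F$ to be a compact subset of $\Omega$, so
that the second bound in \eqref{split} follows from Lemma \ref{Lloc}. Since
$\|1_EZ_\eps\|_2\le\|1_EJ_\eps\gamma_\eps^*\|_2$, we estimate the latter norm.

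Divide $\Gamma^\eps$ into finitely many arcs $e_i$ and put
$u_i=|e_i|^{-1}\gamma_\eps^*1_{e_i}$. For real $v$, the product
$\langle u_i,v\rangle$ is the mean value of $v$ over $e_i$. We use the test
functions $\min(u_i,0)$, $1$ and $\min(u_i,\tau)$, where $\tau>0$, and also the
equality $\gamma_\eps^*1=1$. This gives
\begin{equation}
u_i\ge0,\quad\int_{\Gamma^\eps}u_i=1,\quad\|\min(u_i,\tau);V^\eps\|^2\le\tau,
\quad\sum_i|e_i|u_i=1 .
\label{pot}
\end{equation}
Write $u=u_i$. By \eqref{maz2} and \eqref{pot}, the set $\{u>\tau\}$ has area at
most $c\tau^{-2}$. The integral of $|\nabla u|$ over $\{\tau<u\le2\tau\}$ is
therefore at most $c(2\tau)^{1/2}\tau^{-1}$. Summing over dyadic levels, we get
$\|\nabla(u-\tau)_+;L^1\|\le c\tau^{-1/2}$. For a compact set
$\Gamma'\subset\Gamma$, the trace operator $V^\eps\to L^4(\Gamma')$ is bounded
uniformly in small $\eps$. Hence $\Gamma'\cap\{u>\tau\}$ has length at most
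$c_{\Gamma'}\tau^{-2}$, and $\int_{\Gamma'}(u-\tau)_+\le c_{\Gamma'}/\tau$. We now
apply \eqref{maz1} to $(u-\tau)_+$. The boundary integral there does not exceed
$1$, so it dominates its own square, and
\[
\|(u-\tau)_+;L^2(\Omega^\eps)\|^2\le\frac{c_{\Gamma'}}\tau
+c\int_{\Gamma^\eps\setminus\Gamma'}u ,
\]
with $c$ independent of $\Gamma'$. Combine this with
$u^2\le2\tau u+2(u-\tau)_+^2$ and the last relation in \eqref{pot}:
\begin{equation}
\sum_i|e_i|\,\|1_EJ_\eps u_i\|^2\le2\tau|E|
+\frac{2c_{\Gamma'}}\tau|\Gamma^\eps|+2c|\Gamma^\eps\setminus\Gamma'| .
\label{plane}
\end{equation}
The left-hand side is the squared $\gS_2$-norm of the restriction of
$1_EJ_\eps\gamma_\eps^*$ to the functions which are constant on each $e_i$.
Refining the partition, we obtain the same bound for
$\|1_EJ_\eps\gamma_\eps^*\|_2^2$. By \eqref{small}, the right-hand side of
\eqref{plane} becomes less than $\delta^2$ for small $\eps$ if we choose first
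$\Gamma'$, then $\tau$, and then $F$ large enough.\QED

\section{The radiation operator of the limit problem.}
\label{sec3}
\subsection{Boundary values of operator functions.}
\label{sec3.1}

For a compact operator $K$ and $\eta>0$, let $\sfn(\eta;K)$ be the number of
singular values greater than $\eta$. If $K=K^*$, let $\sfn_-(\eta;K)$ be the
number of eigenvalues less than $-\eta$. Both are lower semi-continuous in $K$.

In this subsection $T$ is any self-adjoint operator in a separable Hilbert space,
and $Z$, $Z_1$, $Z_2$ are any Hilbert--Schmidt operators from this space to
$\cH$. By the theorem of Birman and Entina, see \cite{BE}, \cite{Nab} and
\cite[Ch.\,6]{Ya}, the function $F(t)=Z(T-t)^{-1}Z^*$ has non-tangential limits
$F(t\pm i0)$ in $\gS_2$ for almost all real $t$. Estimates of the following type
are known, cf.\ \cite{Nab}; we include a short proof.

\begin{lemma}
\label{Lweak}
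For all $\eta>0$,
\begin{gather}
\int_\bbR\sfn\big(\eta;F(t+i0)\big)\,dt\le10\,\eta^{-1}\|Z\|_2^2,\label{w1}\\
\big|\{t:\|Z_1(T-t-i0)^{-1}Z_2^*\|>\eta\}\big|\le160\,\eta^{-1}\|Z_1\|_2\|Z_2\|_2 .
\label{w2}
\end{gather}
\end{lemma}

Proof. By scaling, let $\eta=1$. For $t\in\bbC_+$ we have
\[
(1-iF)^*(1-iF)=1+2\Im F+F^*F\ge1+F^*F .
\]
Hence $U=\ln|\det(1-iF)|$ is harmonic, and
\[
\tfrac12\ln2\cdot\sfn(1;F(t))\le U(t)\le\|F(t)\|_1\le\|Z\|_2^2/\Im t .
\]
A non-negative harmonic function with this upper bound is the Poisson integral of
a measure of mass at most $\pi\|Z\|_2^2$. Its integral over any horizontal line
obeys the same bound, and Fatou's lemma gives \eqref{w1}. For \eqref{w2}, rescale
so that $\|Z_1\|_2=\|Z_2\|_2$, and apply \eqref{w1} to the four operators
$Z=Z_1+i^lZ_2$ in the polarization identity.\QED

\subsection{Radiation condition and deficiency indices.}
\label{sec3.2}

We return to the notation of Section \ref{sec2}. Summing a geometric progression
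in \eqref{G} gives
\begin{equation}
G_a^\eps=C_a^\eps-b^{2k-1}Z_\eps(T_\eps-b^{-1})^{-1}Z_\eps^*,\qquad
C_a^\eps=\sum_{j=0}^{2k-1}b^jJ_\eps T_\eps^jJ_\eps^* .
\label{dec}
\end{equation}
The operator $C_a^\eps$ is compact, it is non-negative for $a>0$, and it tends to
$C_a$ in norm, locally uniformly in $a$.

Let $A_a$ be the variational realization of \eqref{limit}: $A_aJu=f$ if $u\in V$
and $(1-bT)u=J^*f$. It is symmetric, and its domain contains
$C_c^\infty(\Omega)$.

\begin{theorem}
\label{Trad}
Assume that $n=2$ or that {\rm(C)} holds. The following assertions are true for
almost every $a>0$.

$1^\circ$. The norm limit $G_a^+=\lim_{\delta\to+0}G_{a+i\delta}$ exists and is
compact. The operator $\Im G_a^+$ is non-negative, belongs to $\gS_1$ and has
rank $m(a)$.

$2^\circ$. The radiation operator $A_a^+=(G_a^+)^{-1}$ exists and extends $A_a$.
It acts as $-\Delta$, and the functions in its domain satisfy the Robin condition
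on $\Gamma$ in the local weak sense.

$3^\circ$. The common part $A_a^\circ$ of $A_a^+$ and $(A_a^+)^*$ is a closed
symmetric extension of $A_a$ with the deficiency indices $(m(a),m(a))$.
\end{theorem}

Proof. The point $(b+i\delta)^{-1}$ approaches $1/b$ non-tangentially from below.
So the limit exists by \eqref{dec}, Theorem \ref{THS} and Section \ref{sec3.1}.
Represent the absolutely continuous part of $T$ as the multiplication by $t$ in a
direct integral $\int^\oplus\mathfrak h(t)\,dt$. Since $Z^*\in\gS_2$, the
absolutely continuous component of $Z^*f$ has the form $t\mapsto\cZ(t)f$ with
Hilbert--Schmidt operators $\cZ(t):\cH\to\mathfrak h(t)$. Fatou's theorem on
Poisson integrals, applied to countably many matrix elements, yields
\[
\Im G_a^+=\pi b^{2k-1}\cZ(1/b)^*\cZ(1/b)
\]
almost everywhere. Since $J$ is injective, the range of $Z^*=T^kJ^*$ is dense in
$(\ker T)^\perp$. Therefore $\cZ(t)$ has dense range for almost all $t$, and the
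rank of $\Im G_a^+$ is $\dim\mathfrak h(1/b)=m(a)$.

We exclude the countably many $a$ for which $1/b$ is an eigenvalue of $T$. By the
spectral theorem, $(1-(b\pm i\delta)T)^{-1}(1-bT)\to1$ strongly. Hence
\[
G_a^+A_au=(G_a^+)^*A_au=u
\]
for $u$ in the domain of $A_a$. Both $G_a^+$ and its adjoint have dense range, so
both are injective, and their inverses extend $A_a$. For $f\in\cH$, the function
$u_\delta=G_{a+i\delta}f$ satisfies
$\langle u_\delta,v\rangle-(b+i\delta)(u_\delta,v)_\Gamma=(f,v)_\Omega$ for all
$v\in V$. Let $\chi$ be smooth and vanish near $\Sigma$. By \eqref{ims} and the
compactness of the trace operator away from $\Sigma$, the functions
$\chi u_\delta$ are bounded in $V$. We may thus pass to the limit in this identity
when $v$ vanishes near $\Sigma$. This proves $2^\circ$.

Finally, $A_a^\circ$ is the inverse of the restriction of $G_a^+$ to the subspace
\begin{equation}
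\cH_a=\ker\Im G_a^+ .
\label{Ha}
\end{equation}
It is closed, symmetric, densely defined, and has a bounded inverse on its range
$\cH_a$. Both deficiency indices are therefore equal to
$\dim\cH_a^\perp=m(a)$.\QED

The spectrum of $A_a^+$ consists of isolated eigenvalues $\zeta_j(a)$ with
$\Im\zeta_j(a)\le0$. We repeat them according to their algebraic multiplicities.

\begin{remark}
The range of $A_a^\circ-\lambda$ is $(1-\lambda G_a^+)\cH_a$, and
$1-\lambda G_a^+$ is a Fredholm operator of index zero. So, if $m(a)\ge1$, the
range of $A_a-\lambda$ is not dense for any $\lambda\in\bbC$. This extends the
anomaly found in \cite{NT13} to the present class of domains.
\end{remark}

\section{Asymptotics of the spectrum in the blunted domain.}
\label{sec4}
\subsection{Averaged solutions in an arbitrary domain.}
\label{sec4.1}

In this subsection $n$ is arbitrary and (C) is not assumed.

\begin{lemma}
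\label{Lhol}
Let $g^\eps$ be uniformly bounded holomorphic functions in $\bbC_+$ with values
in a separable Hilbert space, and let $g^\eps\to g$ pointwise. Then
\[
\int_\bbR\big(g^\eps(a+i0),\phi(a)\big)\,da\to\int_\bbR\big(g(a+i0),\phi(a)\big)\,da
\]
for every integrable function $\phi$ with values in the same space.
\end{lemma}

Proof. By Fatou's theorem the boundary values exist almost everywhere in norm,
and each function is the Poisson integral of its boundary values. So the claim
holds when $\phi$ is a Poisson kernel times a vector. These functions span a dense
subspace of $L^1$.\QED

Fix $f\in\cH$ and $\lambda\in\bbC_+$. Since $\Im G_a^\eps\ge0>\Im\lambda^{-1}$, the
function $u_a^\eps=G_a^\eps(1-\lambda G_a^\eps)^{-1}f$ is defined for
$a\in\bbC_+$ and, if $\eps>0$, for almost all real $a$. It solves the Robin problem
for the equation $-\Delta u-\lambda u=f$ in $\Omega^\eps$, and hence
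\begin{equation}
\Im a\,\|u_a^\eps;L^2(\Gamma^\eps)\|^2+\Im\lambda\,\|u_a^\eps;\cH\|^2
=\Im(u_a^\eps,f)_\Omega .
\label{energy}
\end{equation}
Thus $\|u_a^\eps;\cH\|\le\|f;\cH\|/\Im\lambda$, and for almost every real $a$ there
exist the limits
\[
u_a^+=\lim_{\delta\to+0}u^0_{a+i\delta},\qquad
{\mathcal F}(a)=\lim_{\delta\to+0}\delta\,\|u^0_{a+i\delta};L^2(\Gamma)\|^2 .
\]
The second one is the energy flux of the outgoing solution $u_a^+$ into $\Sigma$.
The Herglotz function $(G_af,f)_\Omega$ also has a finite boundary value $g_f(a)$
almost everywhere.

\begin{theorem}
\label{Tgen}
Let $\phi\in L^1(0,\infty)$. For any blunting the following holds as $\eps\to+0$.

$1^\circ$. $\int\phi\,u_a^\eps\,da\to\int\phi\,u_a^+\,da$ weakly in $\cH$, and
\[
\int\phi(a)\|u_a^\eps-u_a^+;\cH\|^2\,da\to
\frac1{\Im\lambda}\int\phi(a){\mathcal F}(a)\,da .
\]

$2^\circ$. For every bounded continuous function $\Phi$ on $\bbR$,
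\[
\int\phi(a)\Phi\big((G_a^\eps f,f)_\Omega\big)\,da\to
\int\phi(a)\int\Phi\,d\varpi_{g_f(a)}\,da .
\]

$3^\circ$. Let $E\subset(0,\infty)$ be bounded and measurable. If $m=0$ almost
everywhere in $E$, then $(G_a^\eps f,f)_\Omega\to g_f(a)$ in measure on $E$ for
all $f\in\cH$. Conversely, if these functions converge in measure on $E$ for all
$f$ along some sequence $\eps\to0$, then $m=0$ almost everywhere in $E$.
\end{theorem}

Proof. The first claim is Lemma \ref{Lhol}. For real $a$ and $\eps>0$, formula
\eqref{energy} shows that $\Im\lambda\,\|u_a^\eps-u_a^+\|^2$ equals
\[
\Im(u_a^\eps,f)_\Omega-2\Im\lambda\,\Re(u_a^\eps,u_a^+)_\Omega
+\Im\lambda\,\|u_a^+\|^2 .
\]
By Lemma \ref{Lhol}, its weak limit is
$\Im(u_a^+,f)_\Omega-\Im\lambda\,\|u_a^+\|^2$, which equals ${\mathcal F}(a)$ by
\eqref{energy} with $\eps=0$.

Next, for $\theta>0$, Lemma \ref{Lhol} gives
\begin{equation}
\exp\big(i\theta(G_a^\eps f,f)_\Omega\big)\to\exp\big(i\theta g_f(a)\big)
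\quad\mbox{weakly-$*$ in }L^\infty(\bbR).
\label{char}
\end{equation}
The limit is the characteristic function of $\varpi_{g_f(a)}$. The case
$\theta<0$ follows by complex conjugation, since $(G_a^\eps f,f)_\Omega$ is real.
L\'evy's continuity theorem gives $2^\circ$ for $\phi\ge0$, and hence for all
$\phi$.

The number $\pi^{-1}b\,\Im g_f(a)$ is the density at $1/b$ of the spectral measure
of $T$ associated with $J^*f$. The vectors $J^*f$ are dense in $V$. Therefore
$m=0$ almost everywhere in $E$ if and only if every $g_f$ is real almost
everywhere in $E$. In that case both sides of \eqref{char} are unimodular on $E$,
so the convergence holds in $L^2(E)$. Integration over $\theta\in(0,1)$ then gives
the convergence in measure. Conversely, convergence in measure forces the limit
in \eqref{char} to be unimodular on $E$.\QED

\subsection{Limit operators.}
\label{sec4.2}

For the rest of Section \ref{sec4} we assume that $n=2$ or that (C) holds. We
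first show that no part of the spectrum is lost in the passage from matrix
elements to operators.

\begin{lemma}
\label{Ltight}
Let $I\subset(0,\infty)$ be a bounded interval and $\eta>0$. Then
\begin{gather}
\lim_{N\to\infty}\limsup_{\eps\to+0}
\big|\{a\in I:\|G_a^\eps-P_NG_a^\eps P_N\|>\eta\ \mbox{ or }\
\|G_a^\eps\|>N\}\big|=0,\label{t1}\\
\lim_{N\to\infty}\limsup_{\eps\to+0}
\int_I\big(\sfn(\eta;G_a^\eps)-2N\big)_+\,da=0,\label{t2}\\
\limsup_{\eps\to+0}\int_I\sfn_-(\eta;G_a^\eps)\,da\le N|I|+c_I\eta^{-1}\delta_N^2
\quad\mbox{for all }N.\label{t3}
\end{gather}
\end{lemma}

Proof. Write \eqref{dec} as $G_a^\eps=C_a^\eps+F_a^\eps$. The operators $C_a^\eps$
are uniformly bounded, and
$\limsup_\eps\sup_{a\in I}\|P_N^\perp C_a^\eps\|\to0$ as $N\to\infty$. After the
change of variable $t=1/b$, Lemma \ref{Lweak} gives
\begin{gather*}
|\{a\in I:\|F_a^\eps\|>\eta\}|\le c_I\eta^{-1}\|Z_\eps\|_2^2,\\
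|\{a\in I:\|P_N^\perp F_a^\eps\|>\eta\}|\le
c_I\eta^{-1}\|P_N^\perp Z_\eps\|_2\|Z_\eps\|_2,\\
\int_I\sfn(\eta;P_N^\perp F_a^\eps P_N^\perp)\,da\le
c_I\eta^{-1}\|P_N^\perp Z_\eps\|_2^2 .
\end{gather*}
Since $\|G-P_NGP_N\|\le2\|P_N^\perp G\|$ for self-adjoint $G$, the first two
estimates and Theorem \ref{THS} imply \eqref{t1}. The rank of
$G-P_N^\perp GP_N^\perp$ is at most $2N$. Hence, as soon as
$\|P_N^\perp C_a^\eps\|\le\eta/2$,
\[
\sfn(\eta;G_a^\eps)\le2N+\sfn(\eta/2;P_N^\perp F_a^\eps P_N^\perp),
\]
which gives \eqref{t2}. Finally, $C_a^\eps\ge0$, and the min-max principle yields
$\sfn_-(\eta;G_a^\eps)\le N+\sfn(\eta;P_N^\perp F_a^\eps P_N^\perp)$ for all $N$.
This proves \eqref{t3}.\QED

Let $\cK$ be the separable Banach space of compact self-adjoint operators in
$\cH$ with the operator norm. Let $\bfG_a$ be random elements of $\cK$ whose
distributions depend measurably on $a$. We say that $G_a^\eps$ {\it converges in
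law} to $\bfG_a$ on a set $E\subset(0,\infty)$ if
\begin{equation}
\int_E\phi(a)\Phi(G_a^\eps)\,da\to\int_E\phi(a)\,\bbE\,\Phi(\bfG_a)\,da
\label{young}
\end{equation}
for all $\phi\in L^1(E)$ and all bounded continuous $\Phi:\cK\to\bbC$. In other
words, the distributions of $\bfG_a$ form the Young measure of the functions
$a\mapsto G_a^\eps$.

\begin{theorem}
\label{Tlaw}
Assume that $n=2$ or that {\rm(C)} holds.

$1^\circ$. Every sequence $\eps\to0$ has a subsequence along which $G_a^\eps$
converges in law on $(0,\infty)$. For almost every $a$, the limit $\bfG_a$ is
almost surely the inverse of a self-adjoint extension of $A_a^\circ$.

$2^\circ$. On the set $\{m\le1\}$ the whole family $G_a^\eps$ converges in law to
the operator \eqref{law}.

$3^\circ$. On bounded subsets of $\{m=0\}$ we have $\|G_a^\eps-G_a^+\|\to0$ in
measure, and $A_a^+$ is self-adjoint there. No subsequence of $G_a^\eps$
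converges, even weakly, for all $a$ in a subset of $\{m\ge1\}$ of positive
measure.
\end{theorem}

Proof. Consider the images of the Lebesgue measure on $I$ under the maps
$a\mapsto(a,G_a^\eps)\in\overline I\times\cK$. By \eqref{t1}, for every $\eta>0$
and all small $\eps$ they are concentrated, up to a mass $\eta$, in the
$\eta$-neighborhood of a fixed compact set. Any sequence of them with $\eps\to0$
is therefore tight. Prokhorov's theorem, disintegration with respect to $a$ and a
diagonal argument in $I$ give a subsequence satisfying \eqref{young} for
$\phi\in C_c(0,\infty)$, and then for $\phi\in L^1$ by density.

Suppose that $\Phi$ is bounded and continuous on the set of compact operators $G$
with $\Im G\ge0$, and that $\Phi(G_a^\eps)$ is holomorphic in $a\in\bbC_+$.
Comparing \eqref{young} with Lemmas \ref{Lconv} and \ref{Lhol}, we find that
\begin{equation}
\bbE\,\Phi(\bfG_a)=\Phi(G_a^+)\quad\mbox{for almost every }a .
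\label{mean}
\end{equation}
Take $\Phi(G)=\exp(i(Gf,f)_\Omega)$, first for a countable dense set of $f$ and
then for all $f$ by continuity. Put $W=\bfG_a-\Re G_a^+$. Since $f$ can be
rescaled, we obtain, for almost every $a$ and all $f\in\cH$, that
\begin{equation}
(Wf,f)_\Omega\ \mbox{ has the distribution of }\ \xi\,(\Im G_a^+f,f)_\Omega .
\label{cauchy}
\end{equation}
Let $f\in\cH_a$, see \eqref{Ha}. Then $(Wf,f)_\Omega=0$ almost surely. For
$v\in\cH$ and $\theta>0$, apply \eqref{cauchy} to $f+\theta v$ and divide by
$\theta$. We see that $2\Re(Wf,v)_\Omega+\theta(Wv,v)_\Omega$ has the distribution
of $\theta\xi(\Im G_a^+v,v)_\Omega$. Letting $\theta\to0$ gives
$\Re(Wf,v)_\Omega=0$ almost surely. By separability, $W$ almost surely vanishes on
$\cH_a$, that is, $\bfG_a$ extends $(A_a^\circ)^{-1}$. In particular, the
self-adjoint operator $\bfG_a$ has dense range and is injective. This proves
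$1^\circ$.

If $m(a)\le1$, every self-adjoint operator vanishing on $\cH_a$ is a real multiple
of $\Im G_a^+$. So \eqref{cauchy} identifies the limit as \eqref{law}, whatever
the subsequence. This proves $2^\circ$.

On $\{m=0\}$ we have $\Im G_a^+=0$. By Theorem \ref{Tgen} and polarization,
$P_NG_a^\eps P_N\to P_NG_a^+P_N$ in measure on bounded subsets of this set. Together with
\eqref{t1}, this gives the first claim of $3^\circ$. The second one is contained
in Theorem \ref{Tgen}.\QED

\subsection{The distribution of eigenvalues.}
\label{sec4.3}

If $m(a)\ge2$, Theorem \ref{Tlaw} does not identify the limit law. Nevertheless,
it determines the mean number of eigenvalues.

\begin{theorem}
\label{Tmain}
Assume that $n=2$ or that {\rm(C)} holds. Then \eqref{main} is valid, with a
finite right-hand side, for all $\psi\in C_c(\bbR)$ and all bounded measurable
$\phi$ on $(0,\infty)$ with bounded support. Moreover, for almost every $a$,
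\begin{equation}
\sum_j\Im\frac1{\zeta_j(a)}=\tr\Im G_a^+ .
\label{livsic}
\end{equation}
In particular, $A_a^+$ has a non-real eigenvalue if and only if $m(a)\ge1$.
\end{theorem}

Proof. $1^\circ$. {\it Passage to the limit.} It is enough to consider a sequence
$\eps\to0$ along which $G_a^\eps$ converges in law to some $\bfG_a$. Let $\psi$ be
real, $|\psi|\le1$, with support in $(-L,L)$. For $G\in\cK$ put
$\Psi(G)=\sum\psi(1/\mu)$, the sum being over the non-zero eigenvalues $\mu$ of
$G$. The function $\Psi$ is continuous on $\cK$, and $|\Psi(G)|\le\sfn(1/L;G)$. By
\eqref{t2} and lower semi-continuity, $\bbE\,\sfn(1/L;\bfG_a)$ is integrable over
bounded intervals. We apply \eqref{young} to the truncation of $\Psi$ at the
levels $\pm2N$ and remove the truncation by \eqref{t2}. This shows that the limit
in \eqref{main} equals
\[
\int\phi(a)\,\bbE\,\Psi(\bfG_a)\,da=\int\phi(a)\int\psi\,d\varrho_a\,da ,
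\]
where $\varrho_a$ is the expectation of the eigenvalue counting measure of
$\bfG_a^{-1}$. It is locally finite for almost every $a$. We have to prove that
$\varrho_a=\sum_j\varpi_{\zeta_j(a)}$.

$2^\circ$. {\it Finite sections.} Let $\mu_1^N,\ldots,\mu_N^N$ be the eigenvalues
of $P_NG_a^+P_N$ in $P_N\cH$; they lie in $\overline{\bbC_+}$. For $\Im w<0$,
apply \eqref{mean} to $\Phi(G)=\tr(P_NGP_N-w)^{-1}$, with the inverse and the
trace taken in $P_N\cH$. For almost every $a$, all $N$ and all such $w$ we get
\[
\bbE\tr(P_N\bfG_aP_N-w)^{-1}=\sum_{j=1}^N\frac1{\mu_j^N-w}
=\sum_{j=1}^N\int\frac{d\varpi_{\mu_j^N}(t)}{t-w}.
\]
The Stieltjes transform determines a measure, so the mean eigenvalue counting
measure of $P_N\bfG_aP_N$ is $\sum_j\varpi_{\mu_j^N}$. For $\mu\ne0$, the inversion
$t\mapsto1/t$ takes $\varpi_\mu$ to $\varpi_{1/\mu}$. Therefore
\begin{equation}
\bbE\,\Psi(P_N\bfG_aP_N)=\sum_{\mu_j^N\ne0}\int\psi\,d\varpi_{1/\mu_j^N}.
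\label{fin}
\end{equation}
As $N\to\infty$, the left-hand side tends to $\int\psi\,d\varrho_a$ by dominated
convergence, with the majorant $\sfn(1/L;\bfG_a)$.

Let $\mu_j=1/\zeta_j(a)$, and choose $\eta\in(0,1/(2L))$ different from all
$|\mu_j|$. Since $P_NG_a^+P_N\to G_a^+$ in norm, the eigenvalues $\mu_j^N$ outside
the disc $|\mu|\le\eta$ converge, with their multiplicities, to the $\mu_j$
outside this disc. Inside the disc, real points do not contribute to \eqref{fin},
while for $\mu\in\bbC_+$
\[
\int\psi\,d\varpi_{1/\mu}
=\frac{\Im\mu}\pi\int\frac{\psi(\lambda)\,d\lambda}{|1-\lambda\mu|^2}
=\frac{\Im\mu}\pi\Big(\int\psi\,d\lambda+O(L^2\eta)\Big).
\]
Furthermore, $\sum_j\Im\mu_j^N=\tr(P_N\Im G_a^+P_N)$, so that
\[
0\le\sum_{|\mu_j^N|\le\eta}\Im\mu_j^N\to\tr\Im G_a^+-\sum_{|\mu_j|>\eta}\Im\mu_j .
\]
Letting first $N\to\infty$ and then $\eta\to0$ in \eqref{fin}, we arrive at
\begin{equation}
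\varrho_a=\sum_j\varpi_{\zeta_j(a)}+\beta(a)\,d\lambda,\qquad
\pi\beta(a)=\tr\Im G_a^+-\sum_j\Im\mu_j\ge0 .
\label{back}
\end{equation}

$3^\circ$. {\it Absence of a uniform background.} By \eqref{back},
\[
\beta(a)\le\liminf_{L\to\infty}L^{-1}\varrho_a\big((-L,0)\big)
=\liminf_{L\to\infty}L^{-1}\,\bbE\,\sfn_-(1/L;\bfG_a).
\]
The estimate \eqref{t3} and lower semi-continuity give
\[
L^{-1}\int_I\bbE\,\sfn_-(1/L;\bfG_a)\,da\le L^{-1}N|I|+c_I\delta_N^2 .
\]
We let $L\to\infty$, use Fatou's lemma, and then let $N\to\infty$. By
\eqref{tail}, $\beta=0$ almost everywhere. Now \eqref{back} gives both
\eqref{main} and \eqref{livsic}.\QED

By Liv\v sic's theorem \cite[Ch.\,V,\,\S2]{GK}, the equality \eqref{livsic} also
means that the eigenfunctions and associated functions of $A_a^+$ are complete in
$L^2(\Omega)$. Furthermore, the average over $a$ can be exchanged for an average
over bluntings.

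\begin{corollary}
Every sequence $\eps\to0$ has a subsequence $\eps_i$ such that, for almost every
fixed $a$ and all $\psi\in C_c(\bbR)$,
\[
\lim_{N\to\infty}\frac1N\sum_{i=1}^N\sum_j\psi\big(\lambda_j^{\eps_i}(a)\big)
=\sum_j\int\psi\,d\varpi_{\zeta_j(a)} .
\]
\end{corollary}

Proof. By Koml\'os' theorem \cite{Ko}, a bounded sequence in $L^1(I)$ has a
subsequence all of whose subsequences converge almost everywhere in the sense of
Ces\`aro. Theorem \ref{Tmain} gives weak convergence in $L^1(I)$, which identifies
the limit. A diagonal argument over countably many $\psi$ and $I$ completes the
proof.\QED

\section{Peaks, cuspidal edges and contact points.}
\label{sec5}
\subsection{Verification of the covering condition.}
\label{sec5.1}

Write $x=(x',y)\in\bbR^d\times\bbR^{n-d}$, where $d\in\{1,2\}$ and $d<n$. Let
$S\subset\bbR^d$ be a point or, if $d=2$, a smooth simple closed curve. Put
$z={\rm dist}\,(x',S)$, and for small $\rho$ let $D_\rho$ be a connected component
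of $\{0<z<\rho\}$. We assume that near $\Sigma=S\times\{0\}$ the domain $\Omega$
coincides with the cusp
\begin{equation}
\Pi_\rho=\{x:x'\in D_\rho,\ y\in h(x')\,\omega\},
\label{cusp}
\end{equation}
where $\omega\subset\bbR^{n-d}$ is a bounded Lipschitz domain, and
\begin{equation}
\sqrt h\ \mbox{ is Lipschitz, positive in }D_\rho\mbox{ and zero on }S .
\label{h}
\end{equation}
Thus $|\nabla h|\le c\sqrt h$. For $d=1$ this is a peak. For $n=3$, $d=2$ it is a
cuspidal edge or the gap between two bodies touching at a point. The profiles
$z^p$, $p\ge2$, and $e^{-1/z}$ are admissible, also after multiplication by a
positive Lipschitz function. We set
$\Omega^\eps=\Omega\setminus\overline{\Pi_\eps}$, fix any sufficiently small
$\rho$, and write $D=D_\rho$, $\Pi=\Pi_\rho$.

\begin{lemma}
\label{Lcusp}
This blunting satisfies condition {\rm(C)}.
\end{lemma}

Proof. Choose $c_0$ so that $r=c_0\sqrt h$ has a Lipschitz constant at most
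$1/100$; then $r\le z/100$. Vitali's lemma gives points $x_j'\in D$ such that, with
$r_j=r(x_j')$, the $d$-dimensional balls of radii $r_j/10$ around them are disjoint
and those of radii $r_j/2$ cover $D$. Hence $\sum r_j^d<\infty$, and so
$\sum r_j^2<\infty$ because $d\le2$. For $|x'-x_j'|<50r_j$ the function $h$ is
comparable to $r_j^2$. Since $\rho$ is small, the balls $B_j$ with centers
$(x_j',0)$ and radii $r_j$ cover $\Pi$.

The set $\{|x'-x_j'|<2r_j,\ z>\eps\}$, if non-empty, lies in an interval or a
curvilinear square which is contained in $\{|x'-x_j'|<50r_j,\ z>\eps\}$ and is
uniformly bi-Lipschitz equivalent to $(0,r_j)^d$. Over it, the map
$(x',y)\mapsto(x',r_j^{-2}h(x')y)$, $y\in r_j^2\omega$, is uniformly bi-Lipschitz
by \eqref{h}. So the corresponding part of the cusp is an $r_j$-cell. The argument
applies to $\eps=0$ as well.\QED

\subsection{Dimension reduction.}
\label{sec5.2}

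Let $\Gamma_\Pi$ be the lateral surface of $\Pi$, let $\eta=y/h$, and let $\nu'$ be
the normal to $\partial\omega$. The surface element of $\Gamma_\Pi$ is
\[
h^{n-d-1}\big(1+(\eta\cdot\nu')^2|\nabla h|^2\big)^{1/2}ds_\eta\,dx' .
\]
Denote by $\kappa(x')$ the mean value of the square root over $\partial\omega$, so
that $1\le\kappa\le1+ch$. Let $\cL$ be the self-adjoint operator in
$L^2(D,|\partial\omega|\kappa h^{n-d-1}dx')$ generated by the form
\[
|\omega|\int_Dh^{n-d}|\nabla w|^2\,dx',\qquad w=0\ \mbox{ for }z=\rho,
\]
with no condition on $S$. If $\omega$ is an interval, then $|\partial\omega|=2$.

\begin{theorem}
\label{Tred}
The Steklov problem \eqref{steklov} and the operator $\cL$ have the same essential
spectrum and the same multiplicity function of the absolutely continuous
spectrum.
\end{theorem}

Proof. Let $V_\circ\subset V$ consist of the functions which vanish outside $\Pi$
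and do not depend on $y$. Let $P$ be the orthogonal projection onto $V_\circ$, and
put
\[
T_\circ=PT|_{V_\circ},\qquad X=(1-P)T|_{V_\circ}.
\]
The operator $T_\circ$ is unitarily equivalent to $(1+\cL)^{-1}$, so we must
compare $T$ with $T_\circ$.

$1^\circ$. For $v\in V$, let $\bar v(x')$ be its mean value over the cross-section
$h(x')\omega$, and let $\tilde v=v-\bar v$ in $\Pi$. The Poincar\'e and trace
inequalities on the cross-sections give
\begin{equation}
\|h^{-1/2}\tilde v;L^2(\Gamma_\Pi)\|\le c\|v;V\| .
\label{poinc}
\end{equation}
Also, $\nabla\bar v$ is the mean value of
$\nabla_{x'}v+(\eta\cdot\nabla_yv)\nabla h$. Let $\chi(z)$ be a cut-off function
equal to $1$ near $\Sigma$ and to $0$ outside $\Pi$. It follows that
$v\mapsto\chi\bar v$ is a bounded map from $V$ to $V_\circ$. Differentiating the
equality $\int_{h\omega}\tilde v\,dy=0$, we obtain
\[
\int_{h\omega}\nabla_{x'}\tilde v\,dy
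=-\nabla h\int_{h\partial\omega}(\eta\cdot\nu')\,\tilde v\,ds_y .
\]
Hence, for $w\in V_\circ$,
\begin{equation}
|(\nabla w,\nabla\tilde v)_\Pi|+|(w,\tilde v)_{\Gamma_\Pi}|\le
c\int_{\Gamma_\Pi}\big(\sqrt h\,|\nabla w|+|w|\big)|\tilde v|\,ds ,
\label{cross}
\end{equation}
and the same holds with $\chi\tilde v$ in place of $\tilde v$. The bracket on the
right has an $L^2(\Gamma_\Pi)$-norm at most $c\|w;V\|$.

$2^\circ$. {\it The operator $T-PTP$ is compact.} Let $v_i\perp V_\circ$ tend to
zero weakly. By \eqref{poinc} and local compactness, $\tilde v_i\to0$ in
$L^2(\Gamma_\Pi)$. Since $\langle v_i,\chi^2\bar v_i\rangle=0$, the estimate
\eqref{cross} gives $\langle\bar v_i,\chi^2\bar v_i\rangle\to0$. By \eqref{ims},
$\chi\bar v_i\to0$ in $V$. Therefore
$v_i=\chi\bar v_i+\chi\tilde v_i+(1-\chi)v_i\to0$ in $L^2(\Gamma)$. So
$\gamma(1-P)$ is compact. This proves the claim, and with it the equality of the
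essential spectra.

$3^\circ$. {\it The operator $XT_\circ^k$ belongs to $\gS_2$.} For $w\in V_\circ$
put
\[
[w]^2=\int_\Pi h|\nabla w|^2\,dx+\int_{\Gamma_\Pi}h|w|^2\,ds .
\]
Let $v\in V$ and $v'=v-\chi\bar v=\chi\tilde v+(1-\chi)v$. Since $Xw\perp V_\circ$,
\[
\langle Xw,v\rangle=\langle Xw,v'\rangle=(w,v')_\Gamma-\langle T_\circ w,v'\rangle .
\]
In the part of $\Pi$ where $\chi\ne1$, the function $h$ is bounded away from zero.
So \eqref{poinc} and \eqref{cross} imply $\|Xw;V\|\le c([w]+[T_\circ w])$.

The proof of \eqref{loc} applies without change to $T_\circ$, if the cut-off
functions depend on $x'$ only; the required Schatten bound comes from the cells of
Lemma \ref{Lcusp} with $\eps=0$. We obtain functions $\chi^{(j)}(x')$, equal to $1$
for $|x'-x_j'|<r_j$, with $\|\chi^{(j)}T_\circ^k\|_2\le c$. Moreover,
$[w]^2\le c\sum_jr_j^2\|\chi^{(j)}w;V\|^2$. Summing over an orthonormal basis of
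$V_\circ$ gives $\|XT_\circ^k\|_2^2\le c\sum r_j^2<\infty$.

$4^\circ$. Fix $\delta>0$. Let $V_1$ be the spectral subspace of $T_\circ$ for
$[\delta,1]$ and $V_2=V\ominus V_1$. Then
\[
T=\begin{pmatrix}T_1&X_1^*\\X_1&T_2\end{pmatrix},
\]
where $X_1\in\gS_2$ by $3^\circ$, and the essential spectrum of $T_2$ lies in
$[0,\delta]$ by $2^\circ$. Take a closed interval $\Lambda\subset(\delta,1]$ which
does not meet the spectrum of $T_2$, and let $E$ be the spectral projection of
$T_1$ for $\Lambda$. Integrating over a small contour around $\Lambda$, define
\[
R=\frac1{2\pi i}\oint(t-T_2)^{-1}X_1(t-T_1)^{-1}dt:\ EV_1\to V_2 .
\]
Then $R\in\gS_2$ and $RT_1-T_2R=X_1$ on $EV_1$. For $\cI=1+R:EV_1\to V$ this gives
\[
T\cI-\cI T_1=X_1^*R\in\gS_1 .
\]
By Pearson's theorem \cite[Thm.\,XI.7]{RS}, the operators
$e^{itT}\cI e^{-itT_1}$ and $e^{itT_1}\cI^*e^{-itT}$ converge strongly, as
$t\to+\infty$, on the respective absolutely continuous subspaces. The first limit
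is isometric, because $\cI^*\cI-1$ is compact. If $\varphi$ is continuous and
supported in $\Lambda$, then by $2^\circ$ the operator $(\cI\cI^*-1)\varphi(T)$
differs by a compact one from $(E-1)\varphi(PTP)=0$. So the second limit is
isometric on the absolutely continuous subspace of $T$ for $\Lambda$. Both limits
intertwine $T$ and $T_1$, and hence the multiplicities agree almost everywhere in
$\Lambda$. Countably many such intervals cover $(0,1]$ up to a countable
set.\QED

\subsection{Peaks.}
\label{sec5.3}

Let $d=1$ and $\alpha=n-3/2$, and let $h$ be smooth for $z>0$. Introduce
\[
\tau=\int_z^\rho h^{-1/2}dz\in(0,\infty),\qquad\varphi=h^{\alpha/2},\qquad
q=\varphi^{-1}\partial_\tau^2\varphi .
\]
Assume that $q$ is bounded, and let
$\cS=|\omega||\partial\omega|^{-1}(-\partial_\tau^2+q)$ in $L^2(0,\infty)$, with
the Dirichlet condition.

\begin{theorem}
\label{Tpeak}
The essential Steklov spectrum of the peak coincides with that of $\cS$, and $m$
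is the multiplicity function of the absolutely continuous spectrum of $\cS$. In
particular, $m\le1$, and the law \eqref{law} holds for almost all $a>0$.
\end{theorem}

Proof. By \eqref{h}, the function $\varphi^{-1}\partial_\tau\varphi$ is bounded.
The substitution $w\mapsto\varphi w$ turns $\cL$ into $\kappa^{-1}\cS$ in
$L^2(\kappa\,d\tau)$, with the form domain $H_0^1(0,\infty)$. Thus $(1+\cL)^{-1}$
is unitarily equivalent to $(\cS+\kappa)^{-1/2}\kappa(\cS+\kappa)^{-1/2}$. We have
\[
\int(\kappa-1)\,d\tau\le c\int\sqrt h\,dz<\infty,
\]
so multiplication by $(\kappa-1)^{1/2}$ is a Hilbert--Schmidt operator from $H_0^1$
to $L^2$. Consequently the above operator differs from $(\cS+\kappa)^{-1}$, and
the latter from $(\cS+1)^{-1}$, by operators of trace class. It remains to apply
the theorems of Weyl and Kato--Rosenblum and Theorem \ref{Tred}.\QED

For $h=z^2$ we get $q=\alpha^2$, so that $m$ is the indicator of
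$(a_\dagger,\infty)$. This explains why the same threshold \eqref{thr} occurs in
the Steklov and Robin problems. For $h=z^p$, $p>2$, we have $q=O(\tau^{-2})$ and
$m=1$ on $(0,\infty)$. By the theorem of Deift and Killip \cite{DK}, we still have
$m=1$ almost everywhere above $a_\dagger$ if $q-\alpha^2\in L^2(0,\infty)$. A
slightly larger perturbation can change the picture completely.

\begin{corollary}
\label{Csparse}
There exists a peak with $h\in C^2[0,\rho]$ and $h(z)=z^2(1+o(1))$ whose essential
Steklov spectrum is $[a_\dagger,\infty)$, and for which $m=0$. For almost every
$a>0$ its radiation operator is self-adjoint with discrete spectrum, and
$\|G_a^\eps-G_a^+\|\to0$ in measure on every bounded interval.
\end{corollary}

Proof. Take a non-zero function $0\le q_0\in C_c^\infty(0,1)$ and put
\[
q(\tau)=\alpha^2+\sum_{j\ge1}j^{-1/2}q_0(\tau-j!) .
\]
This is a Pearson potential \cite{Pe}: the amplitudes tend to zero but are not
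square summable, and the ratios of consecutive positions tend to infinity. By
\cite[Thm.\,1.6]{KLS}, the spectrum of $-\partial_\tau^2+q$ in
$(\alpha^2,\infty)$ is purely singular continuous. Its essential spectrum is
$[\alpha^2,\infty)$.

Let $\varphi$ be a positive decaying solution of $\varphi''=q\varphi$. By comparison
in the Riccati equation, $\sigma=-\varphi'/\varphi$ lies between the infimum and
the supremum of $\sqrt q$ over $[\tau,\infty)$, so $\sigma\to\alpha$. Define the
profile by $h=\varphi^{2/\alpha}$ and $z=\int_\tau^\infty\sqrt h\,d\tau$. As
$z\to+0$,
\[
\partial_z\sqrt h=\sigma/\alpha\to1,\qquad
\partial_z^2h=2\sigma^2/\alpha^2+2(q-\sigma^2)/\alpha\to2 .
\]
So $h$ has the stated properties and satisfies \eqref{h}. Decreasing $\rho$ only
moves the end point of the half-line, which affects neither the essential nor the
absolutely continuous spectrum. Now apply Theorems \ref{Tpeak} and
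\ref{Tlaw}.\QED

\subsection{Cuspidal edges.}
\label{sec5.4}

Let $n=3$ and $\omega=(-1,1)$, let $S$ be a curve with the arc length $s$, and let
$h=h_0(s)z^2$ with a smooth positive function $h_0$.

\begin{theorem}
\label{Tedge}
Put $a_\bullet=\frac14\min h_0$. Then $m=0$ almost everywhere below $a_\bullet$,
and $m=\infty$ almost everywhere above $a_\bullet$.
\end{theorem}

Proof. Here $\cL=-\kappa^{-1}\nabla\cdot h\nabla$. Hardy's inequality
$\int|w|^2dz\le4\int z^2|\partial_zw|^2dz$ gives $\cL\ge(1-c\rho)a_\bullet$. Since
$\rho$ is arbitrarily small, the first claim follows from Theorem \ref{Tred}.

Put $z=e^{-\tau}$ and pass unitarily to the measure $ds\,d\tau$. The differential
expression of $\cL$ becomes $\cL_0+e^{-\tau}{\mathcal R}$, where
$\cL_0=h_0(s)(-\partial_\tau^2+\frac14)$ and ${\mathcal R}$ is a second order
operator in $(s,\tau)$ with bounded coefficients. Consider $\cL_0$ in
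$L^2(S\times\bbR)$. For $g\in C_c^\infty(S\times(0,\infty))$ let
\[
w_t(s,\tau)=\int e^{ip\tau-ith_0(s)(p^2+1/4)}g(s,p)\,dp=(e^{-it\cL_0}w_0)(s,\tau).
\]
As $t\to+\infty$, the $H^2$-norm of $w_t$ is $O(t^2)$. Integration by parts in $p$
shows that, for some $c_g>0$, its $H^2$-norm over $\{\tau<c_gt\}$ decays faster than
any power of $t$. Let $\chi(\tau)$ be a smooth function, equal to $1$ for large
$\tau$ and to $0$ for $z\ge\rho/2$. Then $\|(\cL\chi-\chi\cL_0)w_t\|$ is
integrable over $t>0$, and $\|(1-\chi)w_t\|\to0$.

By Cook's method, $e^{it\cL}\chi e^{-it\cL_0}$ converges on the closure of the set
of these $w_0$ to an isometry which intertwines $\cL_0$ and $\cL$. Thus a part of
$\cL$ is unitarily equivalent to the multiplication by $h_0(s)(p^2+\frac14)$ in
$L^2(S\times(0,\infty))$. This operator is absolutely continuous. Its multiplicity
near any $a>a_\bullet$ is infinite, because $S$ contains infinitely many disjoint
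arcs on which $h_0<2(a+a_\bullet)$.\QED

So, above the threshold, the edge carries infinitely many waves and $A_a^\circ$ has
infinite deficiency indices. Still, the blunted problems only select extensions
with discrete spectra, and their eigenvalues have the locally finite mean
distribution \eqref{main}.

\section{Conclusions and limitations.}
\label{sec6}
\subsection{Plummeting, stable and blinking eigenvalues.}
\label{sec6.1}

The three effects found in \cite{NPT} can now be traced to three different
sources.

{\it Plummeting} comes from the essential Steklov spectrum. Let $a$ lie above its
lower bound. Since $J$ is compact, for every $L$ the form of $1-bT+LJ^*J$ is
negative on an infinite-dimensional subspace of $V$. We approximate a
$j$-dimensional part of it by bounded functions and restrict them to $\Omega^\eps$.
By \eqref{small} and the min-max principle, $\lambda_j^\eps(a)\to-\infty$ for every
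$j$ and every blunting.

{\it Stable} eigenvalues are the real eigenvalues of $A_a^+$, that is, the atoms of
the limit distribution. Their eigenfunctions lie in $\cH_a$. So they are
eigenvalues of $A_a^\circ$, and hence of every limit operator in Theorem
\ref{Tlaw}. Any other fixed real number is an eigenvalue of the limit operator with
probability zero.

{\it Blinking} with a positive frequency comes from the absolutely continuous
Steklov spectrum. If $m(a)\ge1$, some $\zeta_j(a)$ is non-real by \eqref{livsic},
and the limit distribution has a strictly positive density on the whole real axis.
If $m(a)=0$, it is purely atomic.

\subsection{The role of the averaging.}
\label{sec6.2}

In the peak of Corollary \ref{Csparse} the eigenvalues depend continuously on
$\eps>0$, and they plummet for each $a>a_\dagger$. Hence they cross every point of
$\bbR$ infinitely many times, and the operators $G_a^\eps$ do not converge for any
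fixed $a>a_\dagger$. Yet they converge in measure. So the convergence in measure in
Theorem \ref{Tlaw} cannot be replaced by convergence almost everywhere.

On the other hand, our method gives no rates and says nothing about a prescribed
value of $a$. In particular, it does not reproduce the $O(\eps)$ error estimate of
\cite{NPT} for the quadratic peak. We also leave open which limit laws occur when
$m(a)\ge2$.

\subsection{Other shapes in higher dimensions.}
\label{sec6.3}

For $n\ge3$, the assumption \eqref{blunt} alone does not imply \eqref{main}. Let
$\Omega$ be a ball and $\Sigma$ a boundary point. Remove the $\eps$-neighborhood of
$\Sigma$ and, for a sufficiently small $r=r(\eps)$, put back into it
$\lfloor r^{-5/2}\rfloor$ separate boxes congruent to $(0,r)\times(0,r^2)^{n-1}$.
Their total surface area is $O(r^{1/2})$. By separation of variables, each box has
the Robin eigenvalue
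\[
r^{-2}\big(\pi^2-2(n-1)a+O(r)\big),
\]
and the remainder can be differentiated in $a$. This eigenvalue stays in $(-1,1)$
on an $a$-interval of length comparable to $r^2$ near $a=\pi^2/(2n-2)$. For suitable
$\phi$ and $\psi$, the left-hand side of \eqref{main} is therefore infinite.

For cusps \eqref{cusp} with a base of dimension $d\ge3$, the proof of Lemma
\ref{Lcusp} only gives $\sum r_j^d<\infty$. Theorem \ref{Tgen} applies to them, but
we make no claim about their eigenvalues.

\end{document}
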